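\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Nonlinear Fokker--Planck equations with measurable\\
time-dependent coefficients and general monotone diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove well-posedness, in the class of all nonnegative distributional
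solutions with integrable flux, of
$$u_t-\Delta(a(t,x,u)u)+\dv(b(t,x,u)u)=0\quad\text{in }(0,T)\times\R^d$$
with no regularity of $a$ and $b$ in $(t,x)$. The function $a(t,x,r)r$ is only
continuous and nondecreasing in $r$, and comparable for large $r$ to a fixed
unbounded function $\phi(r)$. For $L^1$ data, uniqueness and $L^1$-contraction hold
for every $\phi$, and existence holds whenever $a$ is bounded, which includes
logarithmic diffusion. If $\phi(r)=r^m$, the problem is well posed for all finite
measures in the optimal range $m>(1-2/d)^+$. In each case the associated
McKean--Vlasov SDE has a weak solution, which is unique in law.
\end{abstract}

\section{The problem}

This paper concerns nonnegative solutions of the Cauchy problem
\begin{equation}\label{FP}
u_t-\Delta\beta(t,x,u)+\dv b^*(t,x,u)=0\ \text{ in }(0,T)\times\R^d,\qquad u(0)=u_0,
\end{equation}
where $d\ge1$, $0<T<\infty$, $\beta(t,x,r)=a(t,x,r)r$ and $b^*(t,x,r)=b(t,x,r)r$.
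The functions $a\ge0$ and $b$ are Borel on $[0,T]\times\R^d\times[0,\infty)$, and we
set them equal to zero at $r=0$. Our hypotheses are the following, with constants
$\nu,\Lambda,h>0$.
\begin{itemize}
\item[(H1)] $\beta$ is continuous and nondecreasing in $r$. There is a nondecreasing
$\phi:[0,\infty)\to[0,\infty)$, with $\phi(r)\le r$ on $[0,1]$ and
$\phi(r)\to\infty$ as $r\to\infty$, such that
$$\nu\phi(r)-\Lambda\le\beta(t,x,r)\le\Lambda\phi(r).$$
\item[(H2)] For all $t,x,r,\bar r$,
$$|b^*(t,x,r)-b^*(t,x,\bar r)|^2\le h^2(\beta(t,x,r)-\beta(t,x,\bar r))(r-\bar r).$$
\end{itemize}
For measure data we also assume
\begin{itemize}
\item[(H3)] $\phi(r)=r^m$ for $r\ge1$, where $m>(1-2/d)^+$.
\end{itemize}
Taking $\bar r=0$ in (H2) gives $|b|^2\le h^2a$. If $\gamma(t,x)$ is measurable and
lies between two positive constants, then (H1) holds for the boson diffusion
$\gamma\ln(1+r)$, for $\gamma r(1+r)^{m-1}$ with $m>0$, for the porous medium
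diffusion $\gamma r^m$ with $m>1$, for the Stefan diffusion $(r-\gamma)^+$ and for
$\gamma(e^r-1)$.

Probability solutions of \eqref{FP} are the time marginals of the McKean--Vlasov SDE
\begin{equation}\label{SDE}
\begin{gathered}
dX_t=b(t,X_t,u(t,X_t))\,dt+\sqrt{2a(t,X_t,u(t,X_t))}\,dW_t,\\
\mathcal L_{X_0}=u_0,\qquad \mathcal L_{X_t}=u(t,x)\,dx\ \text{ for a.e. }t.
\end{gathered}
\end{equation}

Barbu and R\"ockner \cite[Theorem 2.1]{BR} proved that \eqref{FP} has a unique strong
solution in $H^{-1}$ if $u_0\in L^2$ and $\beta(0,\cdot,u_0)\in H^1$. They assume that
$\beta\in C^1$, that $\nu\le\beta_r\le\Lambda$, that $b^*$ is Lipschitz in $r$, and
that $\beta,\beta_r,\beta_x,b^*$ are Lipschitz in $t$, with square integrable weights
in $x$. These assumptions imply (H1)--(H3) with $m=1$. They exclude the boson example,
which is part of the motivation in \cite{BR}. Uniqueness of distributional solutions
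for $L^1$ data and solvability for measure data are left open in
\cite[Remarks 3.3 and 3.5]{BR}. For nonnegative solutions we settle both questions,
and we remove all the regularity assumptions together with both bounds on $\beta_r$.

Grube \cite{G} constructed strong solutions of \eqref{SDE} in the regular
time-dependent setting. The other closely related results known to us are autonomous.
For $u_t=\Delta\beta(u)$, uniqueness is due to Brezis and Crandall \cite{BC} and, for
measure data, to Pierre \cite{P}. Grillo, Muratori, Petitt and Simonov \cite{GMPS}
treat measure data for the porous medium equation with a rough time-independent weight.
For equations with drift, existence for measure data is proved in \cite{BRm}.
Uniqueness of bounded distributional solutions is proved in \cite{BRd} and, with an
additional smooth matrix factor $a_{ij}(x)$, in \cite{BLR}. Both papers require $\beta$
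to be at least $C^1$.

With measurable coefficients one cannot rely on gradient estimates, on boundedness of
solutions, or on the time translations used in \cite{P}. Several of our tools are
classical: the duality method (see \cite{BCP,P}, and \cite{PS,Mo} for rough linear
equations), Minty's monotonicity argument in the language of Young measures, Nash's
smoothing argument, local estimates in the spirit of \cite{BCP}, and the passage from
\eqref{FP} to \eqref{SDE} by superposition \cite{BRs,T}. We add two arguments. First,
after the drift is removed by Girsanov's theorem, every solution can be exhausted by
subsolutions whose interaction with any other solution is integrable
(Lemma \ref{parts}). This gives uniqueness for $L^1$ data without any smoothing effect.
Second, the mutual Green energy of the positive and negative parts of the difference of
two solutions can decrease only when these parts cancel (Lemma \ref{cancel}). This gives
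uniqueness for singular data without a Harnack inequality.

\step{Notation.} $|\cdot|_q$ is the norm of $L^q=L^q(\R^d)$, and
$Q_s=(s,T)\times\R^d$. $\M$ is the set of finite nonnegative measures on $\R^d$, and
$\|\cdot\|$ is the total variation norm. Narrow convergence is convergence against
$C_b(\R^d)$. We identify absolutely continuous measures with their densities, and write
$\beta(u)$ for $\beta(t,x,u(t,x))$. $j_\e$ is a standard mollifier supported in $B_\e$.
Let $\Pi_t$ be the kernel of $e^{t\Delta}$, $\Pi=\Pi_1$ and
$\Gamma=\int_0^1\Pi_t\,dt$. Then $-\Delta\Gamma=\delta_0-\Pi$, $0\le\Pi\le1$ and
$|\Gamma|_1=1$. We use on $H^{-1}$ the equivalent norm
$|v|_{-1}^2=\langle v,\Gamma*v\rangle$. By the Fourier transform, $|\Gamma*v|_2$ and
$|\nabla\Gamma*v|_2$ are at most $|v|_{-1}$.

\section{The main existence and uniqueness results}

A \emph{solution} on $[s,T]$ is a narrowly continuous curve $u:[s,T]\to\M$ such that
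$u(t)=u(t,x)dx$ for a.e.\ $t$, $\beta(u)\in L^1(Q_s)$, and
\begin{equation}\label{weak}
u(t)=u(s)+\Delta\int_s^t\beta(u)\,dt'-\dv\int_s^tb^*(u)\,dt',\qquad s\le t\le T,
\end{equation}
in the sense of distributions on $\R^d$. By (H2), $b^*(u)\in L^1(Q_s)$, and a cutoff
argument shows that $\|u(t)\|$ is constant. Every nonnegative distributional solution
with $u,\beta(u)\in L^1(Q_0)$ and initial datum in $\M$ has such a version, given by
the right side of \eqref{weak}. If $a$ is bounded, the condition on $\beta(u)$ is
automatic.

\begin{theorem}\label{T1}
Assume {\rm(H1), (H2)}, and let $0\le u_0\in L^1$. Then \eqref{FP} has at most one
solution. It has exactly one if $a$ is bounded or if $u_0\in H^{-1}$. Any two solutions
with data in $L^1$ satisfy
\begin{equation}\label{contr}
\|(u(t)-\bar u(t))^+\|\le\|(u_0-\bar u_0)^+\|,\qquad 0\le t\le T.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
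Assume {\rm(H1)--(H3)}. Then \eqref{FP} has exactly one solution for every $u_0\in\M$.
Inequality \eqref{contr} holds for all $u_0,\bar u_0\in\M$, and $u_0\mapsto u(t)$ is
narrowly continuous. For each $\kappa>(d-2)^+/(2+d(m-1))$,
\begin{equation}\label{smooth}
\int_t^T\!\!\int_{\R^d}u^{m+1}\,dx\,dt'\le Ct^{-\kappa},\qquad 0<t\le T,
\end{equation}
where $C$ depends only on $d,m,\nu,\Lambda,h,T,\kappa$ and a bound for $\|u_0\|$.
\end{theorem}

Together, the theorems give well-posedness in $L^1$ for every power $m>0$. The range of
$m$ in Theorem \ref{T2} is optimal, and the lower bound in (H1) cannot be omitted from
it; see Remarks \ref{R1} and \ref{R2}.

\begin{corollary}\label{Cor}
Let $u_0$ be a probability measure for which Theorem {\rm\ref{T1}} or
Theorem {\rm\ref{T2}} gives a solution $u$. Then \eqref{SDE} has a weak solution with
time marginals $u(t)$. It is unique in law among all weak solutions for which
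$\int_0^Ta(t,X_t,u(t,X_t))\,dt$ has finite expectation.
\end{corollary}

We call $u$ an \emph{energy solution} on $[s,T]$ if, in addition, $u(s)\in H^{-1}$ and
$u\beta(u)\in L^1(Q_s)$. The proofs begin with the following result.

\begin{proposition}\label{Pen}
Assume {\rm(H1), (H2)}. For every $s\in[0,T)$ and every datum $u(s)\in\M\cap H^{-1}$
there is a unique energy solution on $[s,T]$.
\end{proposition}

\section{Proofs}

We first consider linear equations of the form
\begin{equation}\label{lin}
w(t)=w(s)+\Delta\int_s^tf\,dt'-\dv\int_s^tg\,dt'+k((s,t]\times\cdot),\qquad s\le t\le T.
\end{equation}
Here the $w(t)$ are finite signed measures, with a density $w\in L^1(Q_s)$ for a.e.\ $t$,
$f\in L^1(Q_s)$, $g\in(L^1\cap L^2)(Q_s)$, and $k$ is a finite signed measure on
$(s,T]\times\R^d$. We say that $(w,f)$ is \emph{tame} if there is $0\le H\in L^1(Q_s)$
such that
$$|w(\xi)|\,|f(\eta)|\le H(\xi)+H(\eta)$$
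for all $\xi,\eta\in Q_s$ outside a null set. For any mollification, denoted by a
superscript $\e$, we then have
\begin{equation}\label{tame}
|w^\e f^\e|\le2H^\e,
\end{equation}
and the right side converges in $L^1$. Since
$r\phi(\bar r)\le r\phi(r)+\bar r\phi(\bar r)$, hypothesis (H1) gives the following
criterion for finite sums with $0\le u_i\in L^1(Q_s)$ and $0\le z_i\le1$:
\begin{equation}\label{crit}
|w|\le\sum z_iu_i,\quad|f|\le\sum z_i\beta(u_i),\quad z_iu_i\beta(u_i)\in L^1(Q_s)
\quad\Longrightarrow\quad(w,f)\text{ is tame}.
\end{equation}

Suppose that $w\ge0$, $k=0$, $w(s)\in H^{-1}$ and $(w,f)$ is tame. Then
$E(t)=|w(t)|_{-1}^2$ is absolutely continuous and
\begin{equation}\label{id}
E'=2\int\big(-wf+f\,\Pi*w+g\cdot\nabla\Gamma*w\big)\,dx .
\end{equation}
Indeed, this holds after convolution with $j_\e$. Gronwall's lemma bounds the mollified
energies, and \eqref{tame} allows the passage to the limit.

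For an energy solution put $I(t)=\int u\beta(u)\,dx$. We have
$|b^*(u)|_2^2\le h^2I$ and
\begin{equation}\label{split}
\beta(u)\le C_Ru+R^{-1}u\beta(u),\qquad R\ge1.
\end{equation}
With $R=4\|u(s)\|+1$, identity \eqref{id} gives $E'+I/2\le h^2E+C$. Hence
\begin{equation}\label{en}
\sup_{[t,T]}E+\int_t^TI\,dt'\le C(1+E(t)),\qquad s\le t\le T.
\end{equation}

The failure of the conditions $wf\ge0$ and $|g|^2\le h^2wf$ is measured by the
continuous function
$$\D(w,f,g)=4(wf)^-+\Big[\big(|g|-h\sqrt{(wf)^+}\,\big)^+\Big]^2 .$$

\begin{lemma}\label{dual}
Let \eqref{lin} hold with $(w,f)$ tame, and let $w(s)=\pi+\Delta Z$, where $\pi$ is a
finite signed measure, $Z\in L^1$ and $\nabla Z\in L^2$. Then, for $s<t<T$ and
$\zeta\in C_0^\infty(\R^d)$ with $0\le\zeta\le1$,
$$\int\zeta\,dw(t)\le\|\pi^+\|+\|k\|+C|\nabla\zeta|_2
\Big(|\nabla Z|_2+\|\D(w,f,g)\|_{L^1(Q_s)}^{1/2}\Big),\qquad C=C(h,T).$$
\end{lemma}

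\begin{proof}
Mollify \eqref{lin} by $j_\e$ in space and by a smooth average over $[t',t'+\e']$ in
time. By \eqref{lin} we can take $\e'\le\e$ so small that
$|w^\e(s)-j_\e*w(s)|_1\le\e$. Below, double integrals are over $(s,t)\times\R^d$.
The function $\D^\e=\D(w^\e,f^\e,g^\e)$ is at most $8H^\e+|g^\e|^2$, so
$\iint\D^\e\to\iint\D(w,f,g)$.

For fixed values of $w,f,g$,
$$\inf\big\{(f-Aw)^2/A+|g-Bw|^2:\ A>0,\ |B|^2\le h^2A\big\}\le\D(w,f,g).$$
To see this, take $A=|f/w|$ if $wf\ne0$, and let $A\to0$ or $A\to\infty$ otherwise.
Now $w^\e,f^\e,g^\e$ are square integrable. By dominated convergence there are $n$ and
measurable $A,B$, with $1/n\le A\le n$ and $|B|^2\le h^2A$, such that
\begin{equation}\label{AB}
\iint\big[(f^\e-Aw^\e)^2/A+|g^\e-Bw^\e|^2\big]<\iint\D^\e+\e .
\end{equation}
The constraints are convex, so after mollifying $A$ and $B$ we may assume that they are
smooth with bounded derivatives.

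Let $\psi$ solve $\psi_t+A\Delta\psi+B\cdot\nabla\psi=0$ on $[s,t]$ with
$\psi(t)=\zeta$. Then $0\le\psi\le1$, and multiplication by $\Delta\psi$ gives
$$\sup_{[s,t]}|\nabla\psi|_2^2+\iint A|\Delta\psi|^2\le C|\nabla\zeta|_2^2 .$$
Testing the mollified equation with $\psi$, we get
$$\int\zeta w^\e(t)=\int\psi(s)w^\e(s)
+\iint\big[(f^\e-Aw^\e)\Delta\psi+(g^\e-Bw^\e)\cdot\nabla\psi+\psi k^\e\big].$$
The first term on the right is at most
$\|\pi^+\|+|\nabla\psi(s)|_2|\nabla Z|_2+\e$. Apply the Cauchy--Schwarz inequality and
\eqref{AB} to the second, and let $\e\to0$. The left side converges because $w$ is
right continuous as a distribution.
\end{proof}

\step{Proof of Proposition \ref{Pen}.} The difference of two energy solutions is tame
by \eqref{crit}, and $\D=0$ for it by (H2). So uniqueness follows from
Lemma \ref{dual}.

For existence, extend the coefficients to all $t\in\R$ by their values at the nearest
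endpoint. Let $\beta_n-r/n$ and $b_n^*$ be the averages of
$$\beta(t',x',(r-r')^+\wedge n)\qquad\text{and}\qquad b^*(t',x',(r-r')^+\wedge n)$$
against the same smooth product mollifier, supported where $|(t',x')-(t,x)|<1/n$ and
$0<r'<1/n$. These functions are smooth with bounded derivatives, they vanish at $r=0$,
and $\partial_r\beta_n\ge1/n$. By Jensen's inequality they satisfy (H2) with the same
$h$. Moreover, \eqref{split} holds uniformly in $n$, and
$\inf_{n,t,x}\beta_n(t,x,r)\to\infty$ as $r\to\infty$. At the common Lebesgue points of
$\beta(\cdot,\cdot,q)$ and $b^*(\cdot,\cdot,q)$, $q$ rational, monotonicity and (H2)
show that $(\beta_n,b_n^*)\to(\beta,b^*)$ locally uniformly in $r$.

The regularized equation with datum $j_{1/n}*u(s)$ has a bounded classical solution
$u_n$ \cite[Chapter V, \S8]{LSU}. It solves a linear Fokker--Planck equation with
smooth coefficients, so it is nonnegative and conserves mass. It satisfies \eqref{id},
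and \eqref{en} uniformly in $n$. The next lemma completes the proof.\hfill$\Box$

\begin{lemma}\label{comp}
Let $u_n$ be either the classical solutions just constructed, or energy solutions of
\eqref{FP}, in which case we put $(\beta_n,b_n^*)=(\beta,b^*)$. Suppose that
$u_n(s)\to u(s)$ narrowly and in $H^{-1}$. Then $u_n(t)\to u(t)$ narrowly for all $t$,
where $u$ is an energy solution. Moreover, $\beta_n(u_n)\to\beta(u)$ and
$b_n^*(u_n)\to b^*(u)$ in $L^1(Q_s)$.
\end{lemma}

\begin{proof}
By uniqueness it suffices to argue along a subsequence. Put $f_n=\beta_n(u_n)$ and
$g_n=b_n^*(u_n)$. By \eqref{en}, $u_nf_n$ is bounded in $L^1(Q_s)$. Hence $u_n,f_n,g_n$
are bounded in $L^1(Q_s)$ and equi-integrable, and $g_n$ is bounded in $L^2(Q_s)$. The
equation shows that the curves $u_n(t)$ are uniformly tight and equicontinuous as
distributions. By \eqref{split}, $f_n$ and $g_n$ are tight as well. So we may assume
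that $u_n(t)\to u(t)$ narrowly for all $t$, and that $(u_n,f_n,g_n)\to(u,f,g)$ weakly in
$L^1(Q_s)$.

We may also assume that $u_n$ generates a Young measure \cite{Ba}, whose mean at
$(t,x)$ is denoted by $\langle\cdot\rangle$. Then $u=\langle r\rangle$,
$f=\langle\beta\rangle$, $g=\langle b^*\rangle$ and
$\langle r\beta\rangle\in L^1(Q_s)$. In particular $(u,f)$ is tame, with
$H=\Lambda\langle r\phi\rangle$, and \eqref{id} holds for the limit.

Put $\theta=e^{-h^2t}$ and $E_n=|u_n|_{-1}^2$. Identity \eqref{id} gives
\begin{multline*}
\theta(T)E_n(T)+\int_s^T\theta\Big[h^2E_n-2\int g_n\cdot\nabla\Gamma*u_n+h^{-2}|g_n|_2^2\Big]dt\\
+\iint\theta\,(2u_nf_n-h^{-2}|g_n|^2)=\theta(s)E_n(s)+2\iint\theta f_n\,\Pi*u_n ,
\end{multline*}
and the same identity holds for the limit. The right side converges, since $\Pi*u_n$
converges boundedly and pointwise and $f_n$ converges weakly in $L^1$. The bracket is a
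nonnegative quadratic form on $H^{-1}\times L^2$, so the first two terms are weakly lower
semicontinuous. The third integrand is nonnegative. Therefore
$$\iint\theta\,\langle2r\beta-h^{-2}|b^*|^2\rangle\le\iint\theta\,(2uf-h^{-2}|g|^2),$$
that is,
$\iint\theta\,[2\operatorname{Cov}(r,\beta)-h^{-2}\operatorname{Var}(b^*)]\le0$.
By (H2), $h^{-2}\operatorname{Var}(b^*)\le\operatorname{Cov}(r,\beta)$. So
$\operatorname{Cov}(r,\beta)=0$ a.e. Thus $\beta$, and by (H2) also $b^*$, is constant
on the convex hull of the support of the Young measure, which contains $u$. It follows
that $f_n\to\beta(u)$ and $g_n\to b^*(u)$ locally in measure, hence in $L^1(Q_s)$.
Finally, $u\beta(u)=\langle r\beta\rangle$ is integrable.
\end{proof}

\step{Removal of the drift.} Let $A\ge0$ and $B$ be Borel with $|B|^2\le h^2A$. A
\emph{linear solution} is a narrowly continuous curve $\omega:[s,T]\to\M$ such that
$\int_s^T\!\int A\,d\omega(t)\,dt<\infty$ and
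$\omega_t=\Delta(A\omega)-\dv(B\omega)$. By the superposition principle
\cite[Theorem 2.5]{T}, it is the curve of time marginals of a finite measure $P$ on
$C([s,T];\R^d)$ under which
$$Y_t=X_t-X_s-\int_s^tB(t',X_{t'})\,dt'$$
is a martingale with $d\langle Y^i,Y^j\rangle=2\delta_{ij}A(t,X_t)\,dt$. We say that
$P$ \emph{represents} $\omega$. If $0\le y\le\omega(s)$, we can multiply $P$ by
$(dy/d\omega(s))(X_s)$. The resulting measure $P^y$ represents a linear solution
$\omega^y\le\omega$ with $\omega^y(s)=y$. Let $\E$ denote integration against $P^y$.

Let $D$ be the stochastic exponential of $-\int(B/2A)\cdot dY$, with $0/0=0$. This
integral has quadratic variation at most $h^2(t-s)/2$. For a stopping time $\tau$ up to
which $D\le N$, define
$$\lambda(t)=\E[D_{t\wedge\tau};X_{t\wedge\tau}\in\cdot\,],\qquad
F(t)=\E[D_tA(t,X_t);\,t<\tau,\,X_t\in\cdot\,].$$
It\^o's formula for $D_t\zeta(X_t)$ gives
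\begin{equation}\label{gir}
\lambda(t)=y+\Delta Z(t),\qquad Z(t)=\int_s^tF\,dt',\qquad
0\le F\le NA\omega,\qquad\|\lambda(t)\|=\|y\|.
\end{equation}

\begin{lemma}\label{parts}
Let $u$ be a solution on $[s,T]$. Let $\omega\le u$ be a linear solution with
coefficients $a(u),b(u)$ and with $\omega(s)\in L^1$. For each $\e>0$ there are a Borel
function $0\le z\le1$ and a measure $k\ge0$ with the following properties. The function
$\rho=zu$ has a version which satisfies \eqref{lin} with $f=z\beta(u)$, $g=zb^*(u)$ and
source $-k$. We have $\|k\|\le\e$, and $\|\omega(t)-\rho(t)\|\le\e$ for all $t$. Finally,
\begin{equation}\label{inter}
z\,\big(u\beta(\bar u)+\bar u\beta(u)\big)\in L^1(Q_s)
\quad\text{for every solution $\bar u$ on }[s,T].
\end{equation}
\end{lemma}

\begin{proof}
Take $y=\omega(s)\wedge n$ and $\tau=\inf\{t:D_t\notin(1/N,N)\}$. Choose $n$, and then
$N$, so that $\|\omega(s)-y\|+P^y(\tau\le T)\le\e$. Put
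$\rho(t)=P^y(t<\tau,X_t\in\cdot)$, and let $k$ be the distribution of $(\tau,X_\tau)$
on $\{\tau\le T\}$. It\^o's formula gives the equation for $\rho$. It remains to prove
\eqref{inter}, which for $\bar u=u$ also gives $g\in L^2$. Note that
$zu\le N\lambda$ and $z\beta(u)\le NF$.

Let a superscript $\e'$ denote convolution with $j_{\e'}$, and put
$V=\Gamma*\lambda^{\e'}$. By \eqref{gir},
$$V_t=-F^{\e'}+\Pi*F^{\e'},\qquad \Delta V=-\lambda^{\e'}+\Pi*\lambda^{\e'},\qquad
0\le V\le L:=n+\|F\|_{L^1(Q_s)} .$$
Testing the equation for $\bar u$ with $e^{-V}$ gives
\begin{multline*}
\frac d{dt}\int e^{-V}d\bar u(t)=\int e^{-V}\big[\bar u\,(F^{\e'}-\Pi*F^{\e'})
+\beta(\bar u)(\lambda^{\e'}-\Pi*\lambda^{\e'})\\
+\beta(\bar u)|\nabla V|^2-b^*(\bar u)\cdot\nabla V\big]dx .
\end{multline*}
The sum of the last two terms in the bracket is at least $-h^2\bar u/4$. Hence
$$e^{-L}\iint\big(\bar uF^{\e'}+\beta(\bar u)\lambda^{\e'}\big)
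\le\|\bar u(s)\|\big(1+h^2T+\|F\|_{L^1(Q_s)}\big)+\|y\|\,\|\beta(\bar u)\|_{L^1(Q_s)} .$$
Fatou's lemma, as $\e'\to0$, gives \eqref{inter}.
\end{proof}

\step{Proof of Theorem \ref{T1}.} Let $u$ be a solution and $v$ an energy solution on
$[s,T]$, with $u(s),v(s)\in L^1$. We claim that
\begin{equation}\label{cmp}
\|(v(t)-u(t))^+\|\le\|(v(s)-u(s))^+\|,\qquad s\le t\le T.
\end{equation}
Apply Lemma \ref{parts} to $\omega=u$ with parameter $\e$, and to $\omega=v$ with
parameter $\e'$. Call the resulting functions $z$ and $z'$, and put
$$w=z'v-zu,\qquad f=z'\beta(v)-z\beta(u),\qquad g=z'b^*(v)-zb^*(u).$$
The pair $(w,f)$ is tame by \eqref{inter} and \eqref{crit}. Lemma \ref{dual} gives
\begin{equation}\label{cmp2}
\int\zeta\,d(v(t)-u(t))\le\|(v(s)-u(s))^+\|+3(\e+\e')
+C|\nabla\zeta|_2\|\D(w,f,g)\|_{L^1(Q_s)}^{1/2}.
\end{equation}
We let first $\e\to0$ and then $\e'\to0$, along sequences for which $z\to1$ a.e.\ on
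$\{u>0\}$ and $z'\to1$ a.e.\ on $\{v>0\}$.

Put $c=z'(u\beta(v)+v\beta(u))$. This function is integrable by \eqref{inter} and does
not depend on $\e$. We have
$$wf\ge z^2u\beta(u)-c,\qquad |g|\le hz\sqrt{u\beta(u)}+h\sqrt{v\beta(v)}.$$
Consequently $\D(w,f,g)\le C(v\beta(v)+c)$. By dominated convergence, \eqref{cmp2}
holds with $\e=0$ and $z=1$.

For $z=1$ we have $\D(w,f,g)\le Cv\beta(v)$, uniformly in $z'$. Indeed, where $u\le v$
we have $c\le2v\beta(v)$. Where $u>v$ we have
$wf\ge(u-v)(\beta(u)-\beta(v))\ge0$, so that
$$|g|\le|b^*(u)-b^*(v)|+|b^*(v)|\le h\sqrt{wf}+h\sqrt{v\beta(v)}.$$
Since $\D=0$ when $z=z'=1$, a second use of dominated convergence removes the last term
in \eqref{cmp2}. Taking the supremum over $\zeta$ proves \eqref{cmp} for $t<T$. The case
$t=T$ follows by lower semicontinuity.

Now let $v_n$ be the energy solution with datum $u_0\wedge n$. If $u$ is any solution
with datum $u_0$, then $v_n\le u$ by \eqref{cmp}. Conservation of mass gives
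\begin{equation}\label{exh}
\|u(t)-v_n(t)\|=|u_0-u_0\wedge n|_1\to0 .
\end{equation}
This proves uniqueness, and \eqref{contr} follows from \eqref{cmp}.

If $u_0\in H^{-1}$, existence is given by Proposition \ref{Pen}. In any case,
\eqref{cmp} shows that $v_n$ increases and that $v_n(t)$ converges in total variation,
uniformly in $t$. If $a$ is bounded, then $\beta(v_n)$ and $b^*(v_n)$ converge in
$L^1(Q_0)$ by dominated convergence, and the limit is a solution.\hfill$\Box$

\step{Proof of Theorem \ref{T2}.} After enlarging $\Lambda$, we have
\begin{equation}\label{pow}
\nu r^m-\Lambda\le\beta(t,x,r)\le\Lambda(1+r^m).
\end{equation}
Put $p=m+1$ and $p'=p/m$. Fix $\ell$ with $\max(1,1/m)<\ell<d/(d-2)^+$, which is
possible by (H3). Put $\kappa=1/(m\ell-1)$; it suffices to prove \eqref{smooth} for
these values of $\kappa$. Put $\alpha=1$ if $m\le1$, and $\alpha=(1-\kappa(m-1))/m$ if
$m>1$. Then $0<\alpha\le1$. Since $\Gamma\in L^\ell$ and $p'<2\ell$, Young's inequality
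and interpolation give
\begin{equation}\label{nash}
|v|_{-1}^2\le|\Gamma|_\ell\,|v|_1^{2-p'/\ell}\Big(\int|v|^p\,dx\Big)^{1/(m\ell)} .
\end{equation}

\medskip\noindent\emph{Step 1. Smoothing and existence.}
For an energy solution on $[s,T]$, put $J(t)=\int_t^T(1+I)\,dt'$. By \eqref{en},
\eqref{pow} and \eqref{nash}, $J\le C(-J')^{1/(m\ell)}$. Hence
$J(t)\le C(t-s)^{-\kappa}$. An arbitrary solution has $u(s)\in L^1$ for a.e.\ $s$, and
by \eqref{exh} it is an increasing limit of energy solutions on $[s,T]$. Letting
$s\to0$, we obtain \eqref{smooth} for every solution. By \eqref{nash} and \eqref{en},
every solution is therefore an energy solution on $[s,T]$ for each $s>0$. Moreover,
\begin{equation}\label{flux}
\int_0^t\!\int\beta(u)\,dx\,dt'\le Ct^\alpha .
\end{equation}
This is clear for $m\le1$. For $m>1$, H\"older's inequality gives
\begin{equation}\label{hol}
\int_{t/2}^t\!\int u^m\le\Big(\int_{t/2}^t\!\int u\Big)^{1/m}
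\Big(\int_{t/2}^t\!\int u^p\Big)^{(m-1)/m}\le Ct^\alpha,
\end{equation}
and we sum over dyadic intervals.

Let $u_n$ be solutions with $u_n(0)\to u_0$ narrowly. By \eqref{flux} they are uniformly
tight and equicontinuous, so along a subsequence $u_n(t)\to u(t)$ narrowly for all $t$.
By \eqref{smooth} and Fatou's lemma, for a.e.\ $s$ a further subsequence of $u_n(s)$ is
bounded in $L^p$. It then converges in $H^{-1}$. Indeed, the contribution of
$\int_0^\eta\Pi_t\,dt$ to $|u_n(s)-u(s)|_{-1}^2$ is uniformly small for small $\eta$, as
in \eqref{nash}, and the rest of $\Gamma$ is bounded and continuous. By
Lemma \ref{comp}, $u$ is a solution on $[s,T]$. The bound \eqref{flux} passes to the
limit, so $u$ is a solution on $[0,T]$.

Taking $u_n(0)=j_{1/n}*u_0$ proves existence. Once uniqueness is known, the same
argument gives narrow continuity in $u_0$, and it extends \eqref{contr} to $\M$. The
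remaining steps prove uniqueness.

\medskip\noindent\emph{Step 2. Local estimates.}
Balls are centered at a given point $x_0$.

\begin{lemma}\label{local}
Let $u$ be a solution, $r\le1$ and $\varrho\ge\max(1,\|u_0\|)$. Suppose that
$t_r:=r^2\varrho^{1-m}\le\min(1,T)$ and that $u_0(B_R)\le2\varrho R^d$ for all $R\ge r$.
Then, for $0<\delta\le\delta_0$,
$$\int_0^{\delta t_r}\!\!\int_{B_{2r}}\big(r^{-2}\beta(u)+h^2u\big)\le C\delta^\alpha\varrho r^d,
\qquad
\frac1{t_r}\int_{\delta t_r/2}^{\delta t_r}\int_{B_{2r}}u^p\le C\delta^{-\kappa}\varrho^pr^d .$$
The constants $C$ and $\delta_0>0$ depend only on $d,m,\ell,\nu,\Lambda,h$.
\end{lemma}

\begin{proof}
We begin at unit scale. Suppose that $u_t=\Delta f-\dv g$ on $(0,\delta)\times B_2$,
where $\delta\le1$, $u\ge0$ and $u\in L^p$ away from $t=0$. Suppose also that
$\nu u^m-\Lambda\le f\le\Lambda(1+u^m)$, $f\ge0$, $|g|^2\le4h^2uf$ and
$u(t)(B_2)\le M$. We claim that
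\begin{equation}\label{unit}
\int_{\delta/2}^\delta\int_{B_1}u^p\le C_M\delta^{-\kappa},\qquad
\int_0^\delta\!\int_{B_1}f\le C_M\delta^\alpha .
\end{equation}
For $1\le R<R'\le2$, take a cutoff $\zeta$ between $B_R$ and $B_{R'}$. Put $v=\zeta u$,
$V=\Gamma*v$ and $S(t)=\int_{B_{R'}}(1+u)^p$. Mollification, justified by the duality of
$L^p$ and $L^{p'}$, gives
\begin{multline*}
\frac12\frac d{dt}|v|_{-1}^2+\int\zeta^2uf
=\int\big[\zeta f\,\Pi*v+(2f\nabla\zeta+\zeta g)\cdot\nabla V
+(f\Delta\zeta+g\cdot\nabla\zeta)V\big].
\end{multline*}
On $B_{R'}$ we have $|f|_{p'}\le CS^{1/p'}$ and $|g|_2\le CS^{1/2}$. By \eqref{nash},
$|v|_{-1}^2\le C_MS^{1/(m\ell)}$. The kernels $\Pi,\Gamma,\nabla\Gamma$ belong to $L^q$
for $q>1$ close to $1$. So Young's inequality and interpolation with $|v|_1\le M$ give
$$|\Pi*v|_p+|V|_p+|\nabla V|_p\le C_MS^{\vartheta/p}\quad\text{for some }\vartheta<1.$$
Thus the right side of the identity is at most $C_M(R'-R)^{-2}S^{\vartheta'}$ with
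$\vartheta'<1$. Multiply the identity by a time cutoff which rises from $0$ at
$\delta/2R'$ to $1$ at $\delta/2R$, and integrate. For
$J(R)=\int_{\delta/2R}^\delta\int_{B_R}(1+u)^p$ and some fixed $N$, we obtain
\begin{align*}
J(R)&\le C_M\delta+C_M\int_{\delta/2R'}^\delta
\Big(\frac{S^{1/(m\ell)}}{\delta(R'-R)}+\frac{S^{\vartheta'}}{(R'-R)^2}\Big)dt\\
&\le\tfrac12J(R')+C_M\delta^{-\kappa}(R'-R)^{-N}.
\end{align*}
Since $J(2)<\infty$, iteration along radii whose gaps decrease geometrically, with ratio
close to $1$, gives the first bound in \eqref{unit}. For $m>1$ the second follows as in
\eqref{hol}. For $m\le1$ it is immediate and uses no bound on $g$.

For $R\ge r$, the function $\varrho^{-1}u(R^2\varrho^{1-m}t,x_0+Rx)$ solves an equation
of this type. The bounds \eqref{pow} are preserved because $\varrho\ge1$, and $h^2$ is
replaced by $h^2R^2\varrho^{1-m}$. This is at most $4h^2$ if $R=2r$, and also if $m>1$
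and $R\le2$. Consequently, for $r\le R\le2$,
\begin{equation}\label{resc}
\sup_{t\le\delta t_r}u(t)(B_{2R})\le M\varrho R^d
\quad\Longrightarrow\quad
\int_0^{\delta t_r}\!\!\int_{B_R}\beta(u)\le C_M\delta^\alpha\varrho R^{d+2}.
\end{equation}

Let $\zeta_R$ be the dilates of a fixed cutoff, equal to $1$ on $B_R$ and supported in
$B_{2R}$. Put
$$\Theta(t)=\sup_{R\ge r}\ \varrho^{-1}R^{-d}\int\zeta_R\,du(t).$$
This function is continuous by \eqref{weak}, and $\Theta(0)\le2^{d+1}$. Radii $R\ge1$
contribute at most $1$. Suppose that $\Theta\le2^{d+1}+2$ on $[0,\delta t_r]$. We have
$R^{-1}|b^*(u)|\le R^{-2}\beta(u)+h^2u$. So for $r\le R\le1$ and $t\le\delta t_r$,
\eqref{weak} and \eqref{resc} give
$$\int\zeta_R\,d(u(t)-u_0)\le C\int_0^{\delta t_r}\!\!\int_{B_{2R}}
\big(R^{-2}\beta(u)+h^2u\big)\le C\delta^\alpha\varrho R^d .$$
For small $\delta_0$ and $\delta\le\delta_0$, this improves the bound to
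$\Theta\le2^{d+1}+1$. By continuity, the bound holds on $[0,\delta_0t_r]$. The lemma now
follows from \eqref{unit} at the scale $2r$.
\end{proof}

\noindent\emph{Step 3. The difference of two solutions.}
Let $u_1,u_2$ be solutions with the same datum $u_0$. Put
$$w=u_1-u_2,\qquad f=\beta(u_1)-\beta(u_2),\qquad g=b^*(u_1)-b^*(u_2),\qquad
g_\pm=\pm g\,1_{\{\pm f>0\}}.$$
By (H2), $g=0$ where $f=0$, and $|g_\pm|^2\le h^2w^\pm f^\pm$. Also
$w^+f^-=w^-f^+=0$. For $0<s<t\le T$ we have Kato's inequality
\begin{equation}\label{kato}
w^\pm(t)\le w^\pm(s)+\Delta\int_s^tf^\pm\,dt'-\dv\int_s^tg_\pm\,dt' .
\end{equation}
Indeed, it is classical for the regularized solutions with data $j_{1/n}*u_i(s)$. These
converge to $u_i$ by Lemma \ref{comp} and Proposition \ref{Pen}. The fluxes $f$ and $g$
converge in $L^1$, and hence so does $g_\pm$, because $g=0$ where $f=0$. At time $s$ we
use $(j_{1/n}*w(s))^\pm\le j_{1/n}*w^\pm(s)$, and at time $t$ lower semicontinuity.

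Thus the distribution $w^\pm(t)-\Delta\int_0^tf^\pm+\dv\int_0^tg_\pm$ is nonincreasing
in $t>0$. It is the same for both signs, since $w(0)=0$. Let $\sigma$ be its limit as
$t\to0$. Then $w^\pm(t)\to\sigma$, and so $0\le\sigma\le u_0$. Write the distribution as
$\sigma-K(t)$. The measures $K(t)\ge0$ are nondecreasing in $t$, they vanish as
$t\to0$, and
\begin{equation}\label{om}
\omega^\pm(t):=w^\pm(t)+K(t)=\sigma+\Delta\int_0^tf^\pm\,dt'-\dv\int_0^tg_\pm\,dt' .
\end{equation}
In particular $\|\omega^\pm(t)\|=\|\sigma\|$, and $\|K(t)\|\to0$ as $t\to0$. The curves
$\omega^\pm$ are linear solutions on $[0,T]$. Their coefficients $A,B$ are the densities
of $f^\pm$ and $g_\pm$ with respect to $\omega^\pm(t)\,dt$, and $|B|^2\le h^2A$ because
$\omega^\pm\ge w^\pm$.

The measure $K(t)$ is the mass that has cancelled up to time $t$. The next lemma says
that $w^+$ and $w^-$ cannot both leave a ball without cancelling.

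\begin{lemma}\label{cancel}
Let $0<s<t\le T$, $\Omega=B_{4r}$, $0\le y^\pm\le M1_{B_{2r}}$ and
$y^\pm\le w^\pm(s)$. Then
$$|y^+|_1\,|y^-|_1\le C_dMr^d\big(|w(t)|(\Omega)+K(t)(\Omega)+h^2tMr^d\big).$$
\end{lemma}

\begin{proof}
Apply \eqref{gir} to $\omega^\pm$ and $y^\pm$ on $[s,t]$. Let $\tau$ be the first time
at which $X\notin\Omega$ or $D=2$, or $\tau=t$ if there is no such time. We obtain
$\lambda^\pm,F^\pm,Z^\pm$ supported in $\overline\Omega$, with $F^\pm\le2f^\pm$. For
$s\le t'\le t$,
\begin{equation}\label{lam}
\lambda^\pm(t')\le2w^\pm(t')+\pi^\pm+\pi^\pm_\partial,\qquad
\pi^\pm=2K(t)|_\Omega+\E[D_\tau;\,D_\tau=2,\,X_\tau\in\cdot\,],
\end{equation}
where $\pi_\partial^\pm$ is a fixed finite measure on $\partial\Omega$. Since
$\E(D_\tau-1)^2\le2h^2t|y^\pm|_1$, we have
$$\|\pi^\pm\|\le2K(t)(\Omega)+C_dh^2tMr^d .$$

Let $G$ be the Dirichlet Green operator of $-\Delta$ in $\Omega$. Test \eqref{gir} with a
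smooth extension of $G\zeta$, where $\zeta\in C_0^\infty(\Omega)$. This gives
$Z^\pm(t)=G(y^\pm-\lambda^\pm(t)|_\Omega)$. Hence
\begin{equation}\label{bar}
0\le Z^\pm(t)\le Gy^\pm\le\frac M{2d}\,(16r^2-|x-x_0|^2)^+\le L:=8Mr^2 .
\end{equation}

Convolve with $j_\e$ in space, and differentiate
$\int\lambda^{+,\e}Z^{-,\e}\,dx$ in time. By \eqref{gir},
$$\int\lambda^{+,\e}(t)Z^{-,\e}(t)+\int y^{-,\e}Z^{+,\e}(t)
=\int_s^t\!\!\int\big(\lambda^{+,\e}F^{-,\e}+\lambda^{-,\e}F^{+,\e}\big).$$
The first term on the left is nonnegative. On the right we use \eqref{lam}. The
integrals of $(w^\pm)^\e(f^\mp)^\e$ tend to $\iint w^\pm f^\mp=0$, because $w\in L^p$
and $f\in L^{p'}$ on $Q_s$. The measures $\pi^\pm$ and $\pi_\partial^\pm$ do not depend
on $t'$. By \eqref{bar} they contribute at most $L\|\pi^\pm\|$ and $O(\e)$,
respectively. Therefore
$$\int y^-Z^+(t)\le L(\|\pi^+\|+\|\pi^-\|).$$
On the other hand, the Green kernel is at least $c_dr^{2-d}$ on $B_{2r}\times B_{2r}$.
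So \eqref{lam} and \eqref{bar} give
\begin{align*}
\int y^-Z^+(t)&=\int y^-Gy^+-\int_\Omega Gy^-\,d\lambda^+(t)\\
&\ge c_dr^{2-d}|y^+|_1|y^-|_1-L\big(2|w(t)|(\Omega)+\|\pi^+\|\big).
\end{align*}
The two inequalities prove the lemma.
\end{proof}

\noindent\emph{Step 4. The measure $\sigma$ is absolutely continuous.}
Suppose that it is not. Choose $t_j\downarrow0$ such that $u_1(t_j),u_2(t_j)\in L^1$.
Recall that $\sigma\le u_0$ and that $\|K(t_j)\|\downarrow0$. By the Besicovitch
differentiation theorem, almost every point $x_0$ for the singular part of $\sigma$ has
the following properties. As $r\to0$,
$$\frac{u_0(B_r)}{r^d}\to\infty,\qquad\frac{\sigma(B_r)}{u_0(B_r)}\to2\theta>0,\qquad
\frac{(|w(t_j)|+K(t_j))(B_r)}{u_0(B_r)}\to e_j ,$$
and $e_j\to0$ as $j\to\infty$. Fix such a point, and put $\varrho=u_0(B_r)/r^d$.

Choose $r$ so that it nearly maximizes $u_0(B_R)/R^d$ over $R\ge r_0$, and let
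$r_0\to0$. This gives a sequence $r\to0$ along which $u_0(B_R)\le2\varrho R^d$ for all
$R\ge r$. Also $t_r\to0$. For $m\ge1$ this is clear, and for $m<1$ we have
$t_r=r^{2-d(1-m)}u_0(B_r)^{1-m}$, so it follows from (H3). Thus Lemma \ref{local}
applies to $u_1$ and $u_2$ for small $r$ in the sequence.

Test \eqref{om} with $\zeta_r$. By the first estimate of that lemma there is
$\delta>0$, independent of $r$, such that
$$\omega^\pm(s)(B_{2r})\ge\tfrac34\theta\varrho r^d\qquad\text{for }s\le\delta t_r .$$
Take $j$ so large that $e_j<4^{-d-2}\theta$. For small $r$ we then have
$\delta t_r<t_j$ and $K(t_j)(B_{2r})\le\theta\varrho r^d/4$. So
$w^\pm(s)(B_{2r})\ge\theta\varrho r^d/2$ for $0<s\le\delta t_r$.

By the second estimate, there is $s\in(\delta t_r/2,\delta t_r)$ with $w(s)\in L^1$ and
$\int_{B_{2r}}|w(s)|^p\le C_\delta\varrho^pr^d$. Choose $M$, independent of $r$ and $j$,
with $C_\delta M^{-m}\le\theta/4$. The functions
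$y^\pm=(w^\pm(s)\wedge M\varrho)1_{B_{2r}}$ then satisfy
$|y^\pm|_1\ge\theta\varrho r^d/4$.

Apply Lemma \ref{cancel} with $t=t_j$ and with $M\varrho$ in place of $M$. Divide by
$(\varrho r^d)^2$, use $u_0(B_{4r})\le2\cdot4^d\varrho r^d$, and let $r\to0$. We obtain
$$\theta^2\le C_dM(e_j+h^2t_jM).$$
This is false for large $j$.

\medskip\noindent\emph{Step 5. Conclusion.}
Now $\sigma\in L^1$. Apply \eqref{gir} to $\omega^\pm$ from time $0$, with
$y=\sigma\wedge n$ and $\tau=\inf\{t:D_t=2\}$. Since
$-\Delta Z^\pm(s)\le y$ and $0\le Z^\pm(s)\in L^1$, mollification gives
$$|\nabla Z^\pm(s)|_2^2\le n|Z^\pm(s)|_1\to0\quad\text{as }s\to0 .$$
Also
$$\|\lambda^\pm(s)-\omega^{\pm,y}(s)\|\le\E|D_{s\wedge\tau}-1|+2P^y(\tau\le s)\to0,
\qquad\|\omega^\pm(s)-\omega^{\pm,y}(s)\|=|\sigma-y|_1 .$$
Hence
$$w(s)=\omega^+(s)-\omega^-(s)=\Delta(Z^+(s)-Z^-(s))+\pi_s,\qquad
\|\pi_s\|\le2|\sigma-y|_1+o(1).$$
On $Q_s$ the pair $(w,f)$ is tame and $\D(w,f,g)=0$. Apply Lemma \ref{dual}, let
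$s\to0$, and then let $n\to\infty$. We get $w(t)\le0$ for $t<T$. By symmetry and
continuity, $u_1=u_2$.\hfill$\Box$

\begin{remark}\label{R1}
The range of $m$ in Theorem \ref{T2} is optimal, by the following form of an observation
of Brezis and Friedman \cite{BF}. Let $d\ge3$, $0<m\le1-2/d$ and $b=0$, and suppose that
$u$ is a solution with $u_0=\delta_0$. Since $\beta\le\Lambda r^m$, the function
$Z=\int_0^t\beta(u)\,dt'$ belongs to $L^{1/m}$. The functions $\Delta\zeta_R$ are bounded
in $L^{1/(1-m)}$ as $R\to0$, and their supports shrink to the origin. So
$\int Z\Delta\zeta_R\to0$, and $u(t)(\{0\})=1$ for all $t$. This contradicts absolute
continuity.
\end{remark}

\begin{remark}\label{R2}
Monotonicity alone does not give uniqueness for measure data. Let $d\ge3$, $T\le1$ and
$b=0$. Put $a(t,x)=t$ for $|x|\le t^{3/4}$, and $a(t,x)=1$ otherwise. All hypotheses hold
with $m=1$, except the lower bound in (H1). Almost surely, for all small $t>0$, we have
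$|\sqrt2\,W_t|>t^{3/4}$ by the Dvoretzky--Erd\H os test, and
$|\int_0^t\sqrt{2s}\,dW_s|<t^{3/4}$ by the law of the iterated logarithm. So both
processes solve $dX=\sqrt{2a(t,X)}\,dW$, $X_0=0$, up to a positive stopping time. For
positive times the equation is uniformly elliptic. By Krylov's existence theorem and
estimate \cite[Chapter 2]{K}, both processes can be continued as weak solutions, and
their marginals are absolutely continuous for a.e.\ $t$. These marginals are two
different solutions of \eqref{FP} with $u_0=\delta_0$.
\end{remark}

\begin{remark}
For nonnegative integrable data, the strong solution of \cite{BR} coincides with ours.
Its regularity does not persist under (H1), (H2). Even for linear equations with
continuous coefficients, $u(t)$ can be singular at an exceptional time \cite{FK}. Nor can
one allow a general measurable diffusion matrix in Corollary \ref{Cor}, by
Nadirashvili's example \cite{N}. We do not treat solutions that change sign. If $a$ is
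unbounded and (H3) fails, we prove existence only for data in $H^{-1}$, although
uniqueness holds for all $L^1$ data.
\end{remark}

\step{Proof of Corollary \ref{Cor}.} The solution $u$ is a linear solution with
coefficients $a(u),b(u)$. A measure representing it is the law of a weak solution of
\eqref{SDE}, on an extension of the probability space if $a$ vanishes somewhere.

Let $P^1,P^2$ be the laws of two weak solutions. By It\^o's formula their marginals solve
\eqref{FP}, so both equal $u$. Let $\mathcal T$ be the dense set of times $t\in(0,T)$ with
$u(t)\in L^1$. Suppose that the joint distributions at times $t_1<\dots<t_n$ in
$\mathcal T$ agree, which is true for $n=1$. Let $0\le\Theta\le1$ be a Borel function of
$(X_{t_1},\dots,X_{t_n})$. On $[t_n,T]$, the marginals of $\Theta P^i$ are linear
solutions $\omega^i\le u$ with coefficients $a(u),b(u)$ and with the same initial value.

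Let $\rho^i$ be given by Lemma \ref{parts}, and put $w=\rho^1-\rho^2$, $f=a(u)w$ and
$g=b(u)w$. The pair $(w,f)$ is tame, and $\D(w,f,g)=0$. Lemma \ref{dual} gives
$\|(\omega^1(t)-\omega^2(t))^+\|\le6\e$ for $t_n<t<T$. Hence $\omega^1=\omega^2$. By
induction, all finite-dimensional distributions at times in $\mathcal T$ agree. Since the
paths are continuous, $P^1=P^2$.\hfill$\Box$

\end{document}
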